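\documentclass[12pt]{article}
\usepackage{amsthm,amsmath}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\TM}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A short proof of the index theorem for periodic traveling waves of KdV type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The index theorem of Bronski, Johnson and Kapitula counts the unstable and
potentially unstable eigenvalues of a periodic traveling wave of a generalized
Korteweg--de Vries equation in terms of the classical action of the wave.
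Existing proofs combine an abstract instability index theorem with an analysis
of the periodic spectrum of a Hill operator and a correction for the conserved
quantities.

We give a short, self-contained proof. After one scalar variable is added to
represent the period, the energy form has Morse index $2k$ on $k$ periods for
every wave, and one integration by parts exhibits the Hessian of the action as
a Gram matrix for this form. A contour integral then converts the Morse index
into the eigenvalue count. The argument has no case distinctions and needs only
one of the three nondegeneracy hypotheses of the original theorem.
\end{abstract}

\section{Introduction and Preliminaries}

The stability of a wave in a Hamiltonian equation can often be decided from the
way its conserved quantities vary among nearby waves. This paper concerns a
precise form of that principle, due to Bronski, Johnson and Kapitula
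\cite{BJK}, for the equation
\[
u_t+u_{xxx}+(f(u))_x=0,\qquad f\in C^2 .
\]
The profile of a traveling wave of speed $c$ satisfies
\begin{align}
u_{xx}+f(u)&=a+cu,\label{ode}\\
\tfrac12u_x^2+F(u)&=E+au+\tfrac12cu^2,\label{energy}
\end{align}
where $F'=f$ and $a,E$ are constants of integration.\footnote{The sign of $a$
is the one used in the integrals for $T,M,P$ in Theorem~1 of the 2009 arXiv
version of \cite{BJK}. The profile equation displayed earlier in that version
has the opposite sign.}

Let $u$ be a nonconstant periodic solution with minimal period $T$, translated
so that $u_x(0)=0$. Then $u$ is even, the zeros of $u_x$ are exactly the
multiples of $T/2$, and $u_{xx}\ne0$ at these points. By the implicit function
theorem, the turning value $u(0)$, and with it the normalized solution and its
period, depend in a $C^1$ way on $(E,a,c)$. So do the mass and momentum
\[
M=\int_0^Tu\,dx,\qquad P=\int_0^Tu^2\,dx .
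\]
The classical action $K=\oint u_x\,du$ has gradient $(T,M,P/2)$ with respect to
$(E,a,c)$, so its Hessian is the symmetric matrix
\[
S=\frac{\partial(T,M,P/2)}{\partial(E,a,c)} .
\]

Linearization about $u$ in the moving frame gives $v_t=Av$, where
\[
A=\partial_x\LL,\qquad \LL=-\partial_x^2+q,\qquad q=c-f'(u)\in C^1 .
\]
Differentiating \eqref{ode} in $x$ gives $\LL u_x=0$.

\begin{notation}
Fix an integer $k\ge1$ and put $\TM_k=\RM/kT\ZM$. The spaces $L^2$ and $H^m$
consist of complex functions on $\TM_k$, and $\int$ denotes the integral over
$\TM_k$. The operator $A$ acts in $L^2$ with domain $H^3$. Its generalized
eigenspace at $\lambda$ is $G_\lambda$, which is $\{0\}$ if $\lambda$ is not an
eigenvalue. The energy form on $H^1$ is
\[
Q(v,w)=\int\bigl(v_x\bar w_x+q\,v\bar w\bigr).
\]
For a Hermitian form $B$, the index $n(B)$ is the supremum of the dimensions of
subspaces on which $B$ is negative definite. The radical $\rad B$ is the set of
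vectors that are $B$-orthogonal to the whole space. We write $p(S)$ for the
number of positive eigenvalues of $S$. As in \cite{BJK}, braces denote Jacobian
determinants:
\[
\{T,M\}_{a,E}=\det\frac{\partial(T,M)}{\partial(a,E)},\qquad
\{T,M,P\}_{a,E,c}=\det\frac{\partial(T,M,P)}{\partial(a,E,c)} .
\]
Finally, $[\,\cdot\,]$ equals $1$ if the enclosed inequality holds and $0$
otherwise.
\end{notation}

\begin{df}\label{counts}
The numbers of positive eigenvalues, of nonreal eigenvalues in the right
half-plane, and of imaginary eigenvalues of negative Krein signature are
\[
k_\RM=\sum_{\lambda>0}\dim G_\lambda,\qquad
k_\CM=\sum_{\substack{\re\lambda>0\\ \lambda\notin\RM}}\dim G_\lambda,\qquad
k_{\mathbb I}^-=\sum_{\lambda\in i\RM\setminus\{0\}}n(Q|_{G_\lambda}).
\]
\end{df}

A simple nonzero imaginary eigenvalue with eigenfunction $w$ is thus counted
exactly when $\langle\LL w,w\rangle<0$. For multiple eigenvalues this is the
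usual convention, and Jordan blocks are allowed. We prove the following.

\begin{thm}\label{main}
If $\{T,M,P\}_{a,E,c}\neq0$, then for every $k\ge1$
\begin{equation}\label{index}
k_{\mathbb I}^-+k_\RM+k_\CM=2k-p(S).
\end{equation}
If $T_E$ and $\{T,M\}_{a,E}$ are also nonzero, this number equals
\begin{equation}\label{signs}
2k-1+[\,T_E<0\,]-\left[\frac{\{T,M\}_{a,E}}{T_E}<0\right]
-\left[\frac{\{T,M,P\}_{a,E,c}}{\{T,M\}_{a,E}}>0\right].
\end{equation}
\end{thm}

The second assertion is Theorem~1 of \cite{BJK}. A count of zero gives spectral
stability in $L^2(\TM_k)$. Complex conjugation shows that $k_\CM$ and
$k_{\mathbb I}^-$ are even, so an odd count gives a positive eigenvalue.

\section{Background and Main Results}

The proof in \cite{BJK} starts from an index formula of Haragus and Kapitula
\cite{HK} and Deconinck and Kapitula \cite{DK}. That formula expresses the left
side of \eqref{index} as the index of $\LL$ on mean-zero functions, minus the
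index of a matrix built from the generalized kernel of $A$. To evaluate it, one
finds the Jordan structure of $A$ at the origin, computes the index of $\LL$
from the Floquet discriminant, and corrects for the mean-zero condition. The
2009 version finishes the last step with a parity result from \cite{BrJ}.

The index formula of \cite{HK,DK} rests on a basis of generalized eigenvectors,
followed by the finite-dimensional count of MacKay \cite{Mac}. Other versions
\cite{CP,LZ} rest on Pontryagin's invariant subspace theorem. The evaluation of
the formula was streamlined by Benzoni-Gavage, Mietka and Rodrigues \cite{BMR},
building on \cite{BNR}; see also \cite{KP}. For $k=1$, $T_E\ne0$ and a wider
class of equations, they express the constrained Morse index through the
signature of $S$. They do so by combining a Sturm--Liouville lemma, which
depends on the sign of $T_E$, with a constraint matrix and an algebraic
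relation between that matrix and $S$. This is the closest earlier work to
Proposition~\ref{morse} below, and the use of the signature of $S$ in
\eqref{index} is not new.

We treat the period on the same footing as the mass and momentum. That the
period may be viewed as a constraint is remarked in \cite{BMR}. Freeing it is a
standard device in Lagrangian dynamics \cite{Abb}, where the free-period and
fixed-period indices are known to differ according to the sign of $T_E$
\cite{AMP,PWY}. Comparison with a Dirichlet problem between turning points is
also familiar for brake orbits \cite{AHPW,PW}, and splitting a form along its
constraints is classical \cite{Mad}. Our contribution is the explicit form
\eqref{B} and the identity \eqref{key}, which together replace the whole
evaluation described above. For the spectral part we follow the plan of
\cite{Mac,HK}, but we need only density of the generalized eigenvectors. We get
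this in a few lines by the contour method of Birkhoff \cite{Bir}.

Apart from elementary ODE theory, we use three textbook facts.
\begin{itemize}
\item[(a)] If a Hermitian form $B$ is nondegenerate on a finite-dimensional
subspace $W$, then the space is the direct sum of $W$ and its $B$-orthogonal
complement $W^\perp$. Hence $n(B)=n(B|_W)+n(B|_{W^\perp})$ and
$\rad B=\rad(B|_{W^\perp})$.
\item[(b)] The Dirichlet eigenvalues of $-\partial_x^2+q$ on a compact
interval, with $q$ real and continuous, are simple. The $m$th eigenfunction has
exactly $m-1$ interior zeros \cite[Ch.~8]{CL}.
\item[(c)] An operator $A$ with compact resolvent has discrete spectrum and
finite-dimensional generalized eigenspaces. For a circle that avoids the
spectrum, $\frac1{2\pi i}\oint(z-A)^{-1}dz$ is a projection onto the sum of the
generalized eigenspaces of the enclosed eigenvalues \cite[Ch.~III, \S6]{Kato}.
\end{itemize}

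We show that both sides of \eqref{index} equal the index of $Q$ on
\[
Y=\Bigl\{v\in H^1:\ \int v=\int uv=0\Bigr\},
\]
beginning with the right side.

\begin{proposition}\label{morse}
If $\det S\neq0$, then $n(Q|_Y)=2k-p(S)$ and $\rad(Q|_Y)=\CM u_x$.
\end{proposition}

\begin{proof}
Put $\ell=kT/2$ and $\beta=u_{xx}(\ell)\neq0$. Identify $H^1$ with the
functions $v\in H^1(-\ell,\ell)$ such that $v(-\ell)=v(\ell)$. On
$H^1\oplus\CM$ define the Hermitian form
\begin{equation}\label{B}
B\bigl((v,s),(w,\sigma)\bigr)
=Q(v,w)+\beta\bigl(v(\ell)\,\bar\sigma+s\,\overline{w(\ell)}\bigr).
\end{equation}
We apply (a) to $B$ in two ways.

\medskip\noindent\emph{First splitting.}
The vectors $(1,0)$ and $(0,1)$ have Gram determinant $-\beta^2<0$, so they
span a nondegenerate plane of index one. Its complement consists of the pairs
$(v,s)$ with $v(\pm\ell)=0$ and $s=-Q(v,1)/\beta$. There $B$ is just the form
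$Q$ on $H^1_0(-\ell,\ell)$. Now $u_x$ is a Dirichlet eigenfunction of $\LL$
with eigenvalue $0$ and $2k-1$ interior zeros. By (b), zero is a simple
Dirichlet eigenvalue with exactly $2k-1$ eigenvalues below it. Therefore
\begin{equation}\label{first}
n(B)=2k,\qquad \dim\rad B=1 .
\end{equation}

\noindent\emph{Second splitting.}
Write $(\theta_1,\theta_2,\theta_3)=(E,a,c)$ and
$(g_1,g_2,g_3)(u)=(1,u,u^2/2)$, so that the right side of \eqref{energy} is
$\sum_j\theta_jg_j(u)$. Let $w_j=\partial u/\partial\theta_j$ and
$T_j=\partial T/\partial\theta_j$. Differentiate \eqref{ode}, \eqref{energy}
and the relation $u_x(kT/2)=0$ with respect to $\theta_j$, and evaluate the
second result at $x=\ell$. This gives, in order,
\begin{equation}\label{three}
\LL w_j=-g_j'(u),\qquad \beta w_j(\ell)=-g_j(u(\ell)),\qquad
2w_j'(\ell)=-\beta kT_j .
\end{equation}
The function $w_j$ need not be periodic. It is even, however, so its
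restriction to $[-\ell,\ell]$ belongs to $H^1$. Put $\phi_j=(w_j,kT_j)$.
Integration by parts and \eqref{three} give, for $v\in H^1$,
\[
Q(v,w_j)=\int_{-\ell}^{\ell}v\,\LL w_j\,dx+2v(\ell)w_j'(\ell)
=-\int_{-\ell}^{\ell}g_j'(u)\,v\,dx-\beta kT_j\,v(\ell).
\]
The last term cancels in $B$, and we obtain
\begin{equation}\label{key}
B\bigl((v,s),\phi_j\bigr)=-\int_{-\ell}^{\ell}g_j'(u)\,v\,dx-s\,g_j(u(\ell)).
\end{equation}
Taking $(v,s)=\phi_i$ and using Leibniz' rule, we find
\[
B(\phi_i,\phi_j)
=-\frac{\partial}{\partial\theta_i}\int_{-kT/2}^{kT/2}g_j(u)\,dx=-kS_{ji}.
\]
So the $\phi_j$ span a nondegenerate three-dimensional space of index $p(S)$.
By \eqref{key}, orthogonality to $\phi_1,\phi_2,\phi_3$ means $s=0$, $\int v=0$
and $\int uv=0$. The complement is therefore $Y\oplus\{0\}$, where $B=Q$.

Comparing with \eqref{first} gives $n(Q|_Y)=2k-p(S)$ and $\dim\rad(Q|_Y)=1$.
Since $u_x\in Y$ and $\LL u_x=0$, the radical is $\CM u_x$.
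\end{proof}

\begin{remark}
The form $B$ has a mechanical meaning, which the proof does not use. Let the
oscillator \eqref{ode} pause for a time $s$ at the turning point $x=\ell$. Then
$B$ is the second variation of the Lagrangian action with respect to the path
and the pause. The right side of \eqref{key} is minus the first variation of
the total time, the mass, or half the momentum.
\end{remark}

To treat the left side of \eqref{index}, we need to know that the generalized
eigenvectors detect every negative direction of $Q$.

\begin{lemma}\label{dense}
The operator $A$ has compact resolvent, and the algebraic direct sum
$\GG=\bigoplus_\lambda G_\lambda$ is dense in $H^1$.
\end{lemma}

\begin{proof}
Write $A=-\partial_x^3+V$, where $Vv=(qv)_x$ is bounded from $H^1$ to $L^2$.
The Fourier frequencies on $\TM_k$ are $\xi\in h\ZM$, with $h=2\pi/(kT)$. Let
$\rho\ge1$ belong to $h(\ZM+\frac12)$. For $|z|=\rho^3$,
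\[
|z-i\xi^3|\ge\bigl|\rho-|\xi|\bigr|\,\bigl(\rho^2+\rho|\xi|+\xi^2\bigr)
\ge\tfrac12h\rho\,(1+|\xi|).
\]
Hence $R_0(z)=(z+\partial_x^3)^{-1}$ has norm at most $2/(h\rho)$ from $L^2$ to
$H^1$. For large $\rho$ we have $\|VR_0(z)\|_{L^2\to L^2}\le\frac12$, so
\[
R(z)=(z-A)^{-1}=R_0(z)\bigl(I-VR_0(z)\bigr)^{-1}
\]
exists and has norm at most $4/(h\rho)$ from $L^2$ to $H^1$. In particular it
is compact on $L^2$.

For $v\in H^3$ we have $R(z)v=z^{-1}v+z^{-1}R(z)Av$. By (c), the vector
\[
\frac1{2\pi i}\oint_{|z|=\rho^3}R(z)v\,dz
=v+\frac1{2\pi i}\oint_{|z|=\rho^3}R(z)Av\,\frac{dz}{z}
\]
belongs to $\GG$. Its distance from $v$ in $H^1$ is at most
$4\|Av\|_{L^2}/(h\rho)$, which tends to zero as $\rho\to\infty$. Since $H^3$ is
dense in $H^1$, so is $\GG$.
\end{proof}

\begin{proposition}\label{count}
If $\rad(Q|_Y)=\CM u_x$, then $k_{\mathbb I}^-+k_\RM+k_\CM=n(Q|_Y)$.
\end{proposition}

\begin{proof}
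For $v\in H^3$ we have $\int Av=0$ and $\int uAv=-\int v\,\LL u_x=0$. Thus
$A\GG\subset Y$, and $G_\lambda=AG_\lambda\subset Y$ for $\lambda\ne0$.

Suppose that $v\in G_0\cap Y$ and $Av\in\CM u_x$. Then $\LL v$ is a linear
combination of $1$ and $u$, so $v\in\rad(Q|_Y)=\CM u_x$. For an arbitrary
$v\in G_0\cap Y$, the vectors $A^jv$ all lie in $G_0\cap Y$ and eventually
vanish. Descending induction on $j$ then gives $v\in\CM u_x$. Consequently
\begin{equation}\label{blocks}
\GG\cap Y=\CM u_x\ \oplus\bigoplus_{\lambda\in i\RM\setminus\{0\}}G_\lambda\
\oplus\bigoplus_{\re\lambda>0}\bigl(G_\lambda\oplus G_{-\bar\lambda}\bigr).
\end{equation}

This space is dense in $Y$. Indeed, by Lemma~\ref{dense} the closed subspace
$Y$, of codimension two, has a complement contained in $\GG$. The projection
onto $Y$ along that complement is continuous and maps $\GG$ into $\GG\cap Y$.
Negative definiteness of a Gram matrix is an open condition, so
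$n(Q|_Y)=n(Q|_{\GG\cap Y})$.

For $v,w\in\GG$, integration by parts gives
\[
Q(Av,w)=\langle\partial_x\LL v,\LL w\rangle
=-\langle\LL v,\partial_x\LL w\rangle=-Q(v,Aw).
\]
For $v\in G_\lambda$, $w\in G_\mu$ and $m$ large, it follows that
\[
0=Q\bigl((\lambda-A)^mv,w\bigr)=Q\bigl(v,(\bar\lambda+A)^mw\bigr).
\]
If $\mu\neq-\bar\lambda$, then $\bar\lambda+A$ is invertible on $G_\mu$, so
$G_\lambda$ and $G_\mu$ are $Q$-orthogonal. The blocks in \eqref{blocks} are
therefore mutually orthogonal, and $n(Q|_Y)$ is the sum of their indices.

The block $\CM u_x$ contributes zero. The imaginary blocks contribute
$k_{\mathbb I}^-$ by definition. Now let $\re\lambda>0$. A vector in the radical
of the block $G_\lambda\oplus G_{-\bar\lambda}$ is orthogonal to every block,
and hence by density to $Y$. It is then a multiple of $u_x$, so it is zero. The
Gram matrix of this block is thus nonsingular, and it has the form
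\[
\begin{pmatrix}0&C\\ C^*&0\end{pmatrix}.
\]
So $C$ is square and invertible, and the eigenvalues of the Gram matrix are
plus and minus the singular values of $C$. The block has index
$\dim G_\lambda$, and these blocks together contribute $k_\RM+k_\CM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The leading principal minors of $S$ are
\[
\Delta_1=T_E,\qquad \Delta_2=-\{T,M\}_{a,E},\qquad
\Delta_3=\det S=-\tfrac12\{T,M,P\}_{a,E,c}.
\]
If $\Delta_3\neq0$, Propositions~\ref{morse} and~\ref{count} give
\eqref{index}. If all three minors are nonzero, completing squares shows that
$S$ is congruent to
$\operatorname{diag}(\Delta_1,\Delta_2/\Delta_1,\Delta_3/\Delta_2)$. Hence
\[
p(S)=1-[\,T_E<0\,]+\left[\frac{\{T,M\}_{a,E}}{T_E}<0\right]
+\left[\frac{\{T,M,P\}_{a,E,c}}{\{T,M\}_{a,E}}>0\right],
\]
which gives \eqref{signs}.
\end{proof}

\section{An Example}

For polynomial $f$, the entries of $S$ are computed in \cite{BJK} from a
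Picard--Fuchs system, and several equations are worked out there. We add one
case in which \eqref{signs} is undefined and both sides of \eqref{index} can be
found by hand.

Take $F=0$ and $c<0$. The action is
$K=2\pi E(-c)^{-1/2}+\pi a^2(-c)^{-3/2}$. At $a=0$, $c=-1$, $E>0$ the wave is
$u=\sqrt{2E}\cos x$, and
\[
S=\pi\begin{pmatrix}0&0&1\\ 0&2&0\\ 1&0&3E/2\end{pmatrix}.
\]
Both $T_E$ and $\{T,M\}_{a,E}$ vanish, but $S$ is nonsingular with $p(S)=2$.
Theorem~\ref{main} gives the count $2k-2$.

To check this, note that $\LL=-\partial_x^2-1$. The modes $e^{i\xi x}$, with
$k\xi\in\ZM$, are $Q$-orthogonal eigenfunctions of $A$ with eigenvalues
$i\xi(\xi^2-1)$. Those with nonzero eigenvalue and negative energy are the
$2k-2$ modes with $0<|\xi|<1$. Multiple eigenvalues do occur. For $k=7$ the
frequencies $3/7$, $5/7$ and $-8/7$ share an eigenvalue, which contributes two
to $k_{\mathbb I}^-$.

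\section{Conclusions}

Formula \eqref{index} comes from computing the index of one Hermitian form in
two ways. Sturm's theorem gives $2k$. Splitting off the tangent space to the
family of waves gives $p(S)$ plus the constrained index, and the constrained
index is the eigenvalue count. The proof uses no abstract index theorem,
Floquet discriminant or Evans function, and it never constructs the generalized
kernel of $A$. It also shows that the conditions $T_E\neq0$ and
$\{T,M\}_{a,E}\ne0$ are needed only to read the signature of $S$ from its
minors. Along a family of waves, the count can change only where
$\{T,M,P\}_{a,E,c}$ vanishes.

We have not treated the case $\det S=0$, which is also excluded in \cite{BJK}.
As there, the theorem determines the sum $k_{\mathbb I}^-+k_\RM+k_\CM$ and not
its separate terms.

\end{document}
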